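\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Reverse Riesz inequality on Cartan--Hadamard manifolds]{On the reverse Riesz inequality and Hardy's inequality on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
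\subjclass[2020]{42B20, 58J35, 53C21, 26D10}
\keywords{Riesz transform, reverse Riesz inequality, Hardy's inequality, nonpositive curvature, Nagata dimension}

\begin{abstract}
We prove the reverse Riesz inequality $\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p$ for all $1<p<\infty$ on every Cartan--Hadamard manifold of dimension two or three. In higher dimensions we prove it whenever the Nagata dimension is finite. We assume no lower curvature bound, volume doubling, Poincar\'e inequality or spectral gap. The main step is a Hardy inequality for $1<p<2$ in which the distance to a pole is replaced by the radius of the largest nearly Euclidean ball around the point. It is proved by induction on the number of independent distance functions. As an application, we determine the bottom of the spectrum up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a complete Riemannian manifold $M$ of dimension $n\ge2$, with distance $d$, volume $\mu$, gradient $\nabla$ and nonnegative Laplacian $\Delta=-\dv\nabla$. Strichartz \cite{S} asked when the identity $\|\Delta^{1/2}f\|_2=\|\nabla f\|_2$ survives in $L^p$ as an equivalence of norms. The question consists of the Riesz inequality
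\begin{equation}\tag{$\mathrm{R}_p$}\label{R}
\|\nabla f\|_p\le C\|\Delta^{1/2}f\|_p,\quad\forall f\in C_c^\infty(M),
\end{equation}
and the reverse Riesz inequality
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RR}
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p,\quad\forall f\in C_c^\infty(M).
\end{equation}
Chen, Jiang, Li and Li \cite{CJLL} recently proved the Coulhon--Duong conjecture: \eqref{R} holds for $1<p\le2$ on every complete noncompact manifold. By duality \cite[Proposition~2.1]{CD}, \eqref{RR} holds there for $2\le p<\infty$. In the remaining ranges the answer depends on the geometry. For instance, \eqref{RR} fails for every $1<p<2$ on Vicsek manifolds \cite{CCFR}, although these are doubling and have bounded geometry.

Let us recall what is known about \eqref{RR} for $p<2$. It holds if the Ricci curvature is nonnegative, by Bakry's theorem \cite{B}. Auscher and Coulhon \cite{AC} obtained it for $q<p<2$ from volume doubling and the $L^q$ Poincar\'e inequality. On manifolds with quadratically decaying Ricci curvature, under conditions on the volume and the ends, Devyver and Russ \cite{DR} and He \cite{He1} derived it from Hardy's inequality. Very recently, He \cite[Theorem~A]{He2} showed that
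\begin{equation}\label{eq_He}
\|\Delta^{1/2}f\|_p\le C\left(\|\nabla f\|_p+\|f/\rho_{\mathrm{Ric}}\|_p\right)
\end{equation}
on every complete manifold, where $\rho_{\mathrm{Ric}}$ is a positive Lipschitz function with $\mathrm{Ric}\ge-(n-1)\rho_{\mathrm{Ric}}^{-2}$.

This article concerns \emph{Cartan--Hadamard manifolds}, that is, complete simply connected manifolds of nonpositive sectional curvature. Here Strichartz's question was taken up by Lohou\'e \cite{Lo}. He proved both inequalities for all $1<p<\infty$, assuming a spectral gap and bounds on the curvature and its first two derivatives. It is now known that a spectral gap and a lower Ricci bound suffice \cite[Theorem~1.9]{ACDH}. A general Cartan--Hadamard manifold, even a surface, is covered by none of these results. It may contain flat regions of every size, separated by regions of arbitrarily negative curvature. Nor can the last term of \eqref{eq_He} be removed by a Hardy inequality: tiny spots of curvature $-1$ scattered over a nearly flat plane keep $\rho_{\mathrm{Ric}}$ bounded while the area growth stays quadratic.

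To state our result in all dimensions, recall that $M$ has \emph{finite Nagata dimension} if there are $N,c$ such that
\begin{equation}\tag{N}\label{N}
\begin{gathered}
\text{for each $s>0$, $M$ has a cover by sets of diameter at most $cs$}\\
\text{such that each set of diameter at most $s$ meets at most $N+1$ of them.}
\end{gathered}
\end{equation}
By a theorem of J{\o}rgensen and Lang \cite{JL}, \emph{every} Cartan--Hadamard manifold of dimension two or three satisfies \eqref{N}. In any dimension, \eqref{N} holds for Cartan--Hadamard manifolds that are doubling, homogeneous or negatively pinched, and it is preserved by finite products \cite{LS}. We know of no Cartan--Hadamard manifold for which it fails.

Our main result is the following.

\begin{theorem}\label{thm_RR}
Let $M$ be a Cartan--Hadamard manifold of dimension $n\ge2$. If $n\ge4$, assume \eqref{N}. Then \eqref{RR} holds for all $1<p<\infty$, with a constant depending only on $n,p,N,c$.
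\end{theorem}

Together with \cite{CJLL}, this gives $\|\Delta^{1/2}f\|_p\simeq\|\nabla f\|_p$ for $1<p\le2$. On the other hand, \eqref{R} can fail for every $p>2$; see Proposition~\ref{prop_example}. In dimensions two and three we therefore know exactly which inequalities follow from nonpositive curvature and simple connectivity: \eqref{R} for $1<p\le2$, and \eqref{RR} for $1<p<\infty$.

As in \cite{DR,He1}, the reverse inequality comes from a Hardy inequality. The classical weight $d(o,\cdot)^{-1}$, for which we refer to \cite{Ca}, is far too small for this purpose. We call a map $\Phi$ into $\R^n$ \emph{$2$-bi-Lipschitz} if $\frac12d(y,z)\le|\Phi(y)-\Phi(z)|\le2d(y,z)$, and we define the \emph{Euclidean radius} by
\[
\rho(x)=\sup\left\{r>0;\ \text{there is a $2$-bi-Lipschitz map }B(x,r)\to\R^n\right\}.
\]
This function is positive, and it is either $1$-Lipschitz or identically infinite.

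\begin{theorem}\label{thm_H}
Let $M$ be as in Theorem~\ref{thm_RR} and let $1<p<2$. Then
\begin{equation}\tag{$\mathrm{H}_p^\rho$}\label{H}
\left\|\frac f\rho\right\|_p\le C\|\nabla f\|_p
\end{equation}
for all compactly supported Lipschitz functions $f$, where $C=C(n,p,N,c)$.
\end{theorem}

The inequality can fail for all $p\ge2$. Nevertheless, it determines the bottom $\lambda_0(M)$ of the $L^2$ spectrum up to a constant factor.

\begin{corollary}\label{cor_gap}
Let $M$ be as in Theorem~\ref{thm_RR}. Then $\lambda_0(M)\simeq(\sup_M\rho)^{-2}$, with constants depending only on $n,N,c$.
\end{corollary}

Thus large nearly Euclidean balls are the only obstruction to a spectral gap. This should be compared with McKean's estimate \cite{McK}, and with Gromov's conjecture on linear isoperimetric inequalities above the asymptotic rank, for which we refer to \cite{W}.

Let us describe the method. The Riccati equation shows that the mean curvature $u_o$ of the spheres around any point $o$ is a Hardy weight for $p<2$. This is the only place in the proof of Theorem~\ref{thm_H} where $p<2$ is needed. It follows that a function which nearly violates \eqref{H} lives where the geodesics issuing from $o$ are almost parallel. Using \eqref{N}, we cut it into pieces supported in convex sets on which $d(o,\cdot)$ is almost affine. Such a set almost splits off a line. On each piece we then choose a new pole in a transversal direction and repeat the argument. After $n$ steps the pieces lie in almost Euclidean convex sets, where the Hardy inequality for convex domains applies.

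The induction is modelled on the use of strainers in Alexandrov geometry, see \cite{LN}, and on the way Adams and Ballmann \cite{AB} obtain flats from amenability. The almost splitting is a quantitative relative of the results of Lytchak and Schroeder \cite{LyS} on affine functions. We do not know whether \eqref{N} can be dropped when $n\ge4$. It enters only through the partition of unity in Proposition~\ref{prop_dec}.

\section{Preliminaries}\label{sec_prelim}

In Sections~\ref{sec_prelim}--\ref{sec_Hardy}, $M$ is a Cartan--Hadamard manifold satisfying \eqref{N}, and $p\in(1,2)$ is fixed. Constants implicit in $\lesssim$ and $\simeq$ depend only on $n,p,N,c$ and on the parameters shown as subscripts. Functions are real-valued, and $\Lip(M)$ is the space of compactly supported Lipschitz functions. For such a function, $|\nabla f|$ denotes the pointwise Lipschitz constant. It equals the length of the gradient almost everywhere, and it bounds the derivative of $f$ along every unit speed curve.

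We write $d_o=d(o,\cdot)$ and $\log_x=\exp_x^{-1}$. We use the following standard consequences of nonpositive curvature; see \cite{BGS,BH}. The map $\log_x:M\to T_xM$ is a $1$-Lipschitz diffeomorphism, and $d$ is convex on $M\times M$. One has $\mu(B(x,r))\gtrsim r^n$ and $\dv\nabla(d_o^2/2)\ge n$. Finally, any four points satisfy
\begin{equation}\label{eq_quad}
d(x_1,x_3)^2+d(x_2,x_4)^2\le d(x_1,x_2)^2+d(x_2,x_3)^2+d(x_3,x_4)^2+d(x_4,x_1)^2.
\end{equation}

Below the scale $\rho$, the usual Euclidean estimates are available.

\begin{lemma}\label{lem_local}
Let $B=B(x,r)$ with $4r<\rho(x)$. Then $\mu(B)\simeq r^n$. Any $y,z\in B$ can be joined by a curve $\gamma_{yz}\subset4B$ of length $\lesssim r$, in such a way that almost all of these curves avoid any given point and
\begin{equation}\label{eq_segment}
\int_B\int_B\int_{\gamma_{yz}}G\,ds\,dy\,dz\lesssim r^{n+1}\int_{4B}G
\end{equation}
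for all Borel functions $G\ge0$. In particular, for Lipschitz $f$ with mean $f_B$ over $B$,
\begin{equation}\label{eq_Poincare}
\|f-f_B\|_{L^q(B)}\lesssim r\|\nabla f\|_{L^q(4B)},\quad 1\le q\le2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_local}]
Let $\Phi$ be $2$-bi-Lipschitz on a ball slightly larger than $4B$, and let $D$ be the Euclidean ball of radius $2r$ around $\Phi(x)$. By invariance of domain, $\Phi(4B)$ is open. Its boundary does not meet $D$, so $\Phi(B)\subset D\subset\Phi(4B)$. Take for $\gamma_{yz}$ the preimage of the segment $[\Phi(y),\Phi(z)]$. All assertions now follow from their Euclidean versions on $D$.
\end{proof}

On $M\setminus\{o\}$, set $u_o=\dv\nabla d_o>0$. Since $\Hess d_o\ge0$, its Hilbert--Schmidt norm satisfies $|\Hess d_o|\le u_o$.

\begin{lemma}\label{lem_Riccati}
For all $o\in M$ and $f\in\Lip(M)$,
\[
\|u_of\|_p\le\frac p{2-p}\|\nabla f\|_p.
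\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_Riccati}]
The Riccati equation gives
\[
\nabla u_o\cdot\nabla d_o=-|\Hess d_o|^2-\mathrm{Ric}(\nabla d_o,\nabla d_o)\ge-u_o^2.
\]
Hence $\dv(u_o^{p-1}\nabla d_o)\ge(2-p)u_o^p$. Multiply by $|f|^p$ and integrate outside $B(o,\epsilon)$. The boundary term is $O(\epsilon^{n-p})$, so
\[
(2-p)\int u_o^p|f|^p\le p\int u_o^{p-1}|f|^{p-1}|\nabla f|.
\]
The left side is finite because $p<n$. H\"older's inequality completes the proof.
\end{proof}

For $t\ge0$, let $\varphi_t$ be the flow of $\nabla d_o$ on $M\setminus\{o\}$, and let $J_t$ be its Jacobian. The map $\varphi_t$ is injective. As $d_o$ is convex, every singular value of $d\varphi_t$ is at least $1$. Therefore
\begin{equation}\label{eq_flow}
\partial_tJ_t=(u_o\circ\varphi_t)J_t,\qquad 1\le\|d\varphi_t\|\le J_t.
\end{equation}

We use \eqref{N} in the following form.

\begin{lemma}\label{lem_partition}
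For every $s>0$ there is a partition of unity $\{\psi_\beta\}$ on $M$ such that each set $\{\psi_\beta>0\}$ has diameter at most $(c+1)s$, each point lies in at most $N+1$ of these sets, and
\[
\sum_\beta|\psi_\beta(x)-\psi_\beta(y)|\lesssim\frac{d(x,y)}s,\quad\forall x,y\in M.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_partition}]
Let $\{U_\beta\}$ be the cover given by \eqref{N}. The functions $(1-4d(\cdot,U_\beta)/s)_+$ have sum at least $1$, and at most $N+1$ of them are nonzero on any ball of radius $s/4$. Divide them by their sum.
\end{proof}

\section{Hardy's Inequality on Straight Sets}\label{sec_straight}

Theorem~\ref{thm_H} is trivial if $\rho\equiv\infty$, so we assume that $\rho$ is finite until the end of Section~\ref{sec_Hardy}. Let $1\le k\le n$. Given points $o_1,\dots,o_k\in M$, called \emph{poles}, we write
\[
d_i=d_{o_i},\qquad u=\sum_{i=1}^ku_{o_i},\qquad\Gamma=\left(\nabla d_i\cdot\nabla d_j\right)_{1\le i,j\le k}.
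\]
For $\kappa>0$, let $E_\kappa=E_\kappa(o_1,\dots,o_k)$ be the set of points, other than the poles, at which $\Gamma\ge\kappa I$. We shall prove the following statement by descending induction on $k$.

\medskip
\noindent$(\mathrm I_k)$\quad \emph{For each $\kappa>0$, all poles $o_1,\dots,o_k$ and all $f\in\Lip(M)$,}
\[
\|f/\rho\|_{L^p(E_\kappa)}\lesssim_\kappa\|\nabla f\|_p.
\]

For $k=1$ we have $\Gamma=1$, so $(\mathrm I_1)$ is Theorem~\ref{thm_H}. Note that \eqref{N} and $(\mathrm I_k)$, with their constants, are unchanged when the metric is multiplied by a constant.

\begin{definition}
A function is \emph{$\delta$-affine} on a convex set $P$ if, along each geodesic segment in $P$, it differs by at most $\delta$ from the affine function with the same endpoint values. A compact set $S$ is \emph{$(\Lambda,\delta)$-straight} if $\rho\ge1$ on $S$ and there is a compact convex set $P$ of diameter at most $\Lambda$ such that $d_1,\dots,d_k$ are $\delta$-affine on $P$ and $B(x,2)\subset P$ for all $x\in S$.
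\end{definition}

In this section we prove the next proposition. It is essential that $C_1$ does not depend on $\Lambda$.

\begin{proposition}\label{prop_straight}
Let $1\le k\le n$. If $k<n$, assume $(\mathrm I_{k+1})$. For each $\kappa>0$ there is $C_1=C_1(n,p,N,c,\kappa)$ with the following property. For each $\Lambda\ge1$ there is $\delta=\delta(n,p,\kappa,\Lambda)>0$ such that
\begin{equation}\label{eq_straight}
\|g/\rho\|_p\le C_1\left(\|\nabla g\|_p+\Lambda\|ug\|_p\right)
\end{equation}
whenever $g\in\Lip(M)$ and $S=\supp g$ is a $(\Lambda,\delta)$-straight subset of $E_\kappa$.
\end{proposition}

\subsection{Almost splitting}

Let $S\ne\emptyset$ and $P$ be as above, with $\delta<1$, and put $P'=\{x;\ B(x,1)\subset P\}$. Then $S$ lies in the interior of $P'$. No pole lies in $P'$, since $|t|$ is not $\delta$-affine on $[-1,1]$. Fix $x_0\in S$ and define
\[
\xi=\Gamma(x_0)^{-1/2}(d_1,\dots,d_k):M\to\R^k.
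\]
In this section, $o(1)$ denotes a quantity bounded by a function of $n,\kappa,\Lambda,\delta$ which tends to zero with $\delta$. Thus $\xi$ is $o(1)$-affine on $P$.

\begin{lemma}\label{lem_split}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For $x\in P'$ and $y\in P$, we have $\xi(y)-\xi(x)=d\xi_x(\log_xy)+o(1)$.
\item On $P'$, the Gram matrix of $\nabla\xi_1,\dots,\nabla\xi_k$ is $I+o(1)$.
\item If $k=n$, then $|\xi(x)-\xi(y)|=(1+o(1))\,d(x,y)$ for $x,y\in P'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_split}]
Suppose that a convex function $\phi$ on a compact interval stays within $\delta$ of its chord, and let $m$ be the slope of the chord. Since $\phi(t)-\phi(t-1)\le\phi'(t)\le\phi(t+1)-\phi(t)$, we have
\begin{equation}\label{eq_slope}
|\phi'(t)-m|\le\delta\quad\text{whenever $[t-1,t+1]$ lies in the interval.}
\end{equation}
Let $\gamma$ be the unit speed geodesic with $\gamma(0)=x$ and $\gamma(\ell)=y$, where $\ell=d(x,y)\le\Lambda$. If $x\in P'$ and $y\in P$, then $\gamma$ maps $[-1,\max(1,\ell)]$ into $P$. Applying \eqref{eq_slope} to $d_i\circ\gamma$ at $t=0$ gives (i).

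For (ii), let $a\in\R^k$ be a unit vector and $F=a\cdot\xi$. Let $x,y\in P'$, let $v\in T_yM$ be a unit vector, and put $y'=\exp_yv\in P$. By (i), and because $\log_x$ is $1$-Lipschitz,
\[
dF_y(v)=F(y')-F(y)+o(1)=dF_x(\log_xy'-\log_xy)+o(1)\le|\nabla F(x)|+o(1).
\]
By symmetry, $|\nabla F|$ is constant on $P'$ up to $o(1)$. It equals $1$ at $x_0$, which proves (ii).

If $x,y\in P'$, then $\gamma$ maps $[-1,\ell+1]$ into $P$. So \eqref{eq_slope} applies for all $t\in[0,\ell]$, and $\xi(y)-\xi(x)=\ell\,(d\xi_x(\gamma'(0))+o(1))$. When $k=n$, (ii) gives $|d\xi_x(\gamma'(0))|=1+o(1)$, and (iii) follows.
\end{proof}

\subsection{The case of $n$ poles}

\begin{proof}[Proof of Proposition~\ref{prop_straight} for $k=n$]
Let $\mathcal C\subset\R^n$ be the convex hull of $\xi(P)$. We claim that for small $\delta$,
\begin{equation}\label{eq_inradius}
r:=\dist(\xi(x),\partial\mathcal C)\le8n\rho(x),\quad\forall x\in S.
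\end{equation}
As $\rho(x)\ge1$, we may assume that $r\ge8n$. Let $\Sigma\subset\mathcal C$ be a regular simplex with centre $\xi(x)$ and circumradius $r$. Its inradius is $r/n$.

Given $y_0,\dots,y_n\in P$, iterated geodesic coning yields a continuous map from the standard simplex into $P$ which sends $(\lambda_j)$ to a point where $\xi=\sum_j\lambda_j\xi(y_j)+o(1)$. By Carath\'eodory's theorem, each vertex of $\Sigma$ is therefore within $o(1)$ of $\xi(P)$. Coning once more, we obtain a continuous map $\sigma:\Sigma\to P$ with $\xi(\sigma(t))=t+o(1)$. By Lemma~\ref{lem_split}(i), the map
\[
t\mapsto\xi(x)+d\xi_x(\log_x\sigma(t))
\]
moves each point of $\Sigma$ by at most $1$. By Brouwer's theorem, its image contains the ball of radius $r/n-1$ around $\xi(x)$. Since $d\xi_x$ is invertible with norm at most $2$, the set $P$ contains $B(x,(r/n-1)/2)$. Hence $B(x,r/(4n))\subset P'$. By Lemma~\ref{lem_split}(iii), $\xi$ is $2$-bi-Lipschitz on this ball, and \eqref{eq_inradius} follows.

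By Lemma~\ref{lem_split}, $\xi$ is a $2$-bi-Lipschitz diffeomorphism from the interior of $P'$ onto an open subset of $\mathcal C$. So $v=g\circ\xi^{-1}$, extended by zero, is Lipschitz with compact support in the interior of $\mathcal C$. Hardy's inequality for convex domains \cite{MMP} states that
\[
\left\|v/\dist(\cdot,\partial\mathcal C)\right\|_{L^p(\mathcal C)}\le\frac p{p-1}\|\nabla v\|_{L^p(\mathcal C)}.
\]
Combined with \eqref{eq_inradius}, this gives $\|g/\rho\|_p\lesssim\|\nabla g\|_p$.
\end{proof}

\subsection{Adding a pole}

Now let $k<n$. For $x,q\in S$, let $\log_x^\perp q$ be the component of $\log_xq$ orthogonal to $\nabla d_1(x),\dots,\nabla d_k(x)$, and set $h(x,q)=|\log_x^\perp q|$. By Lemma~\ref{lem_split},
\begin{equation}\label{eq_log}
\log_xq=\log_x^\perp q+\sum_{i=1}^k(\xi_i(q)-\xi_i(x))\nabla\xi_i(x)+o(1),
\end{equation}
and hence
\begin{equation}\label{eq_Pyth}
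d(x,q)^2=h(x,q)^2+|\xi(x)-\xi(q)|^2+o(1).
\end{equation}
One should think of $h$ as the distance transversal to the Euclidean factor.

\begin{lemma}\label{lem_h}
For $\delta$ small enough, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $h(q,q')\le h(x,q)+h(x,q')+o(1)$ for all $x,q,q'\in S$.
\item Let $w$ be a Lipschitz function supported in $S$. If $q\in S$, $D\ge1$ and $h(\cdot,q)\le2D$ on $\supp w$, then
\[
\|w\|_p\le12D\|\nabla w\|_p+C(n,\kappa)\Lambda\|uw\|_p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_h}]
By \eqref{eq_log} with base point $q$,
\[
d(x,q')^2\ge|\log_qx-\log_qq'|^2=|\log_q^\perp x-\log_q^\perp q'|^2+|\xi(x)-\xi(q')|^2+o(1).
\]
Comparing with \eqref{eq_Pyth}, we get $h(x,q')\ge h(q,q')-h(q,x)-o(1)$. Since \eqref{eq_Pyth} also gives $h(q,x)=h(x,q)+o(1)$, this proves (i).

For (ii), consider the vector field $V=\frac12\nabla\left(d_q^2-|\xi-\xi(q)|^2\right)$, which is smooth near $S$. By \eqref{eq_log}, $|V|=h(\cdot,q)+o(1)\le3D$ on $\supp w$. Since $k<n$, we have on $S$
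\[
\dv V\ge n-\sum_i|\nabla\xi_i|^2-\sum_i(\xi_i-\xi_i(q))\dv\nabla\xi_i\ge\frac12-C(n,\kappa)\Lambda u.
\]
Multiplying by $|w|^p$ and integrating by parts, we find
\[
\frac12\int|w|^p\le3pD\int|w|^{p-1}|\nabla w|+C(n,\kappa)\Lambda\int u|w|^p.
\]
It remains to apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_straight} for $k<n$]
Let $K\ge1$ be a constant to be chosen. We measure the transversal width of $S$ near $t\in\R^k$ by
\[
D(t)=\max\left\{1,\ \max_{q,q'\in S}\left(h(q,q')-\frac{|\xi(q)-t|+|\xi(q')-t|}K\right)\right\}.
\]
The function $KD/10$ is $\frac15$-Lipschitz. The usual Whitney construction gives a partition of unity $\{\tau_l\}$ on $\R^k$ and points $t_l$ with the following properties, where $D_l=D(t_l)$. The function $\tau_l$ is supported in the ball of radius $KD_l/10$ around $t_l$, these balls have bounded overlap, and $|\nabla\tau_l|\lesssim(KD_l)^{-1}$. The constants depend only on $k$, and $D\simeq D_l$ on the $l$th ball.

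Set $g_l=(\tau_l\circ\xi)g$ and $X=\|g/(D\circ\xi)\|_p^p$. Then
\begin{equation}\label{eq_gl}
\sum_lD_l^{-p}\|g_l\|_p^p\simeq X,\qquad\sum_l\|\nabla g_l\|_p^p\lesssim\|\nabla g\|_p^p+K^{-p}X.
\end{equation}
For $x,q\in\supp g_l$, the definition of $D_l$ gives $h(x,q)\le2D_l$. By Lemma~\ref{lem_h}(ii) and \eqref{eq_gl},
\[
X\le C(n,p)\left(\|\nabla g\|_p^p+K^{-p}X\right)+C(n,p,\kappa)\Lambda^p\|ug\|_p^p.
\]
We fix $K=K(n,p)$ so large that the term $K^{-p}X$ can be absorbed. This yields
\begin{equation}\label{eq_sumgl}
\sum_l\left(D_l^{-p}\|g_l\|_p^p+\|\nabla g_l\|_p^p\right)\lesssim_\kappa\|\nabla g\|_p^p+\Lambda^p\|ug\|_p^p.
\end{equation}
By bounded overlap, it now suffices to bound $\|g_l/\rho\|_p^p$ by a multiple of the $l$th term on the left of \eqref{eq_sumgl}.

\textit{Case 1. $D_l=1$.} This is clear, because $\rho\ge1$ on $S$.

\textit{Case 2. $D_l>1$.} Choose $q,q'\in S$ attaining the maximum in $D(t_l)$, so that
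\[
H:=h(q,q')=D_l+\frac{|\xi(q)-t_l|+|\xi(q')-t_l|}K>1.
\]
Let $x\in\supp g_l$. Then $|\xi(x)-\xi(q)|\le KH$ and $|\xi(x)-\xi(q')|\le KH$. By Lemma~\ref{lem_h}(i), one of $h(x,q)$ and $h(x,q')$ is at least $H/3$. Suppose it is the first. Then \eqref{eq_Pyth} gives $d(x,q)\le4Kh(x,q)$. In other words, the unit vector $\nabla d_q(x)=-\log_xq/d(x,q)$ is at distance at least $1/(4K)$ from the span of $\nabla d_1(x),\dots,\nabla d_k(x)$. The Gram determinant of these $k+1$ unit vectors is thus at least $\kappa^k/(4K)^2$. The other possibility is treated in the same way, so
\[
\supp g_l\subset E_{\kappa'}(o_1,\dots,o_k,q)\cup E_{\kappa'}(o_1,\dots,o_k,q')
\]
for some $\kappa'=\kappa'(n,p,\kappa)>0$. Two applications of $(\mathrm I_{k+1})$ give $\|g_l/\rho\|_p\lesssim_\kappa\|\nabla g_l\|_p$.
\end{proof}

\section{Decomposition into Straight Sets}\label{sec_dec}

We next show that the region $\{\rho\ge1000\}$ can be cut into straight sets, apart from a set on which a given function is already controlled by its gradient.

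\begin{proposition}\label{prop_dec}
Let $s\ge1$, $\delta>0$ and $\Lambda=2(c+1)s+8$. Put $W=\{\rho\ge1000\}$. For all poles $o_1,\dots,o_k$ with $k\le n$ and all $f\in\Lip(M)$, there are a closed set $\mathcal B$ and a locally finite family of Lipschitz functions $\theta_\alpha\ge0$ such that:
\begin{enumerate}[label=(\roman*)]
\item each $\supp\theta_\alpha$ is $(\Lambda,\delta)$-straight;
\item $\sum_\alpha\theta_\alpha\le1$, $\sum_\alpha\mathbf 1_{\{\theta_\alpha>0\}}\lesssim1$ and $\sum_\alpha|\nabla\theta_\alpha|\lesssim1$ a.e.\ on $M$;
\item $\sum_\alpha\theta_\alpha=1$ and $\sum_\alpha|\nabla\theta_\alpha|\lesssim s^{-1}$ a.e.\ on $W\setminus\mathcal B$;
\item $\|f\|_{L^p(\mathcal B)}\lesssim_{s,\delta}\|\nabla f\|_p$.
\end{enumerate}
The constants in (ii) and (iii) do not depend on $s$ or $\delta$.
\end{proposition}

We first consider a single pole $o$, with its flow $\varphi_t$. The next lemma says that if $f$ is not controlled on a ball, then most geodesics from $o$ through that ball stay together for a long time. Its proof needs no information on the geometry that these geodesics meet later.

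\begin{lemma}\label{lem_anchor}
There is $C_0=C_0(n,p)$ with the following property. Let $T,R\ge1$, $x\in W$, $B=B(x,10)$, $f\in\Lip(M)$ and $G=|\nabla f|+u_o|f|$. Suppose that
\begin{equation}\label{eq_good}
\int_{16B}G^p+\int_0^T\int_{\varphi_t(4B)}G^p\,d\mu\,dt+\int_{\varphi_T(4B)}G^p<(TR)^{-p}\int_{4B}|f|^p.
\end{equation}
Then there is a point $z\in M$, which we call an \emph{anchor} of $x$, such that
\begin{equation}\label{eq_anchor}
\int_B\min\{d(\varphi_Ty,z),R\}\,dy\le C_0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_anchor}]
Normalize $\|f\|_{L^p(4B)}=1$. By H\"older's inequality and \eqref{eq_good},
\[
\int_0^T\|G\|_{L^p(\varphi_t(4B))}\,dt\le R^{-1}.
\]
By \eqref{eq_flow}, the $t$-derivatives of both $(f\circ\varphi_t)J_t^{1/p}$ and $f\circ\varphi_t$ are bounded in absolute value by $(G\circ\varphi_t)J_t^{1/p}$. Minkowski's inequality gives
\begin{equation}\label{eq_transport}
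\|f\|_{L^p(\varphi_T(4B))}\le2,\qquad\|f\circ\varphi_T-f\|_{L^p(4B)}\le R^{-1}.
\end{equation}
Moreover, $\|f-f_{4B}\|_{L^p(4B)}\lesssim R^{-1}$ by \eqref{eq_Poincare}. Thus $f\circ\varphi_T$ is within $O(R^{-1})$ in $L^p(4B)$ of a constant of modulus $\mu(4B)^{-1/p}$. It follows that $v=|f\circ\varphi_T|^p$ satisfies
\begin{equation}\label{eq_v}
\left\|v-\mu(4B)^{-1}\right\|_{L^1(4B)}\lesssim R^{-1}.
\end{equation}

Put $\ell(y,y')=\min\{d(\varphi_Ty,\varphi_Ty'),R\}$. For fixed $y'\ne o$, the function $v\,\ell(\cdot,y')$ vanishes at $y'$ and is locally Lipschitz on $M\setminus\{o\}$. Since $\|d\varphi_T\|\le J_T$, its pointwise Lipschitz constant is at most
\[
J_T\cdot\left(|f|^p+pR|f|^{p-1}|\nabla f|\right)\circ\varphi_T.
\]
We integrate this bound along $\gamma_{y'y}$, apply \eqref{eq_segment} and change variables. By \eqref{eq_good} and \eqref{eq_transport},
\[
\int_B\int_Bv(y)\ell(y,y')\,dy\,dy'\lesssim\int_{\varphi_T(4B)}\left(|f|^p+R|f|^{p-1}|\nabla f|\right)\lesssim1.
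\]
As $\ell\le R$ and $\mu(4B)\simeq1$, \eqref{eq_v} now gives $\int_B\int_B\ell\lesssim1$. Take $z=\varphi_Ty'$ for a suitable $y'\in B$.
\end{proof}

For $z\in M$, define the excess $e_{o,z}=d_o+d_z-d(o,z)$. It is nonnegative, convex and $2$-Lipschitz.

\begin{lemma}\label{lem_excess}
There is $R_0=R_0(n,p)$ such that the following holds for $R\ge R_0$ and $T\ge4R$. Let $x\in W$ have an anchor $z$.
\begin{enumerate}[label=(\roman*)]
\item If $x'\in W$ has an anchor $z'$ and $d(x,x')\le4$, then $d(z,z')\lesssim1$.
\item If $d(z,z^*)\le R$, then $e_{o,z^*}\lesssim R^{-1/n}+R^2/T$ on $B(x,9)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_excess}]
Integrating the triangle inequality over $B(x,6)$ and using \eqref{eq_anchor}, we get $\mu(B(x,6))\min\{d(z,z'),R\}\le2C_0$. This gives (i) when $R_0$ is large.

By \eqref{eq_anchor}, the set of $y\in B(x,10)$ with $d(\varphi_Ty,z)\ge R$ has measure at most $C_0/R$. So every point of $B(x,9)$ is within $O(R^{-1/n})$ of a point $y\ne o$ with $d(\varphi_Ty,z^*)\le2R$. It suffices to show that $e_{o,z^*}(y)\lesssim R^2/T$ for such $y$.

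Put $T_1=d_o(z^*)-d_o(y)$. Then $|T_1-T|\le2R$, and in particular $T_1\ge T/2$. Let $w=\varphi_{T_1}y$, and let $y^*$ be the point of the segment $[o,z^*]$ with $d_o(y^*)=d_o(y)$. We have $d(w,z^*)\le4R$, and hence $d(y,y^*)\le4R$ by convexity. Applying \eqref{eq_quad} to $y,y^*,z^*,w$ gives
\[
d(y,z^*)^2+d(y^*,w)^2\le2T_1^2+32R^2.
\]
Since $d(y^*,w)\ge d_o(w)-d_o(y^*)=T_1$, we conclude that
\[
e_{o,z^*}(y)=d(y,z^*)-T_1\le16R^2/T_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_dec}]
Choose first $R\ge\max\{R_0,(c+1)s\}$ and then $T\ge4R$, both depending on $s$ and $\delta$, so that the bound in Lemma~\ref{lem_excess}(ii) is at most $\delta$.

Let $\{x_a\}$ be a maximal $1$-separated subset of $W$. Since $\rho(x_a)\ge1000$, the balls $B(x_a,160)$ have bounded overlap. Set
\[
\zeta_a=\frac{(2-d_{x_a})_+}{\max\left\{1,\sum_b(2-d_{x_b})_+\right\}}.
\]
Then $|\nabla\zeta_a|\lesssim1$ and $\sum_a\zeta_a\le1$, with equality on $W$.

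Call $a$ \emph{good} if \eqref{eq_good} holds at $x=x_a$ for each of the poles $o_1,\dots,o_k$, and \emph{bad} otherwise. Let $\mathcal B$ be the union of the closed balls $\overline B(x_a,2)$ with $a$ bad. Each $\varphi_t$ is injective, so the sets $\varphi_t(B(x_a,40))$ have bounded overlap. Summing the failure of \eqref{eq_good} over the bad indices, we find
\[
\int_{\mathcal B}|f|^p\lesssim(TR)^p(T+2)\sum_{i=1}^k\big\||\nabla f|+u_{o_i}|f|\big\|_p^p.
\]
By Lemma~\ref{lem_Riccati}, this proves (iv).

For good $a$, put $z_a^0=x_a$, and let $z_a^i$ be an anchor of $x_a$ for the pole $o_i$. Take $\{\psi_\beta\}$ from Lemma~\ref{lem_partition}. For $\alpha=(\beta_0,\dots,\beta_k)$, define
\[
\Psi_\alpha(a)=\prod_{i=0}^k\psi_{\beta_i}(z_a^i),\qquad\theta_\alpha=\sum_{a\text{ good}}\Psi_\alpha(a)\zeta_a.
\]
For each good $a$, the numbers $\Psi_\alpha(a)$ add up to $1$, and at most $(N+1)^{k+1}$ of them are nonzero. This gives (ii) and the first part of (iii).

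Let $x\in W\setminus\mathcal B$ and choose $b$ with $\zeta_b(x)>0$. All indices $a$ with $x\in\supp\zeta_a$, including $b$, are good and satisfy $d(x_a,x_b)\le4$. By Lemmas~\ref{lem_excess}(i) and \ref{lem_partition}, $\sum_\alpha|\Psi_\alpha(a)-\Psi_\alpha(b)|\lesssim s^{-1}$ for these $a$. Since $\sum_a\nabla\zeta_a=0$ a.e.\ on $W$, we have for almost every such $x$
\[
\sum_\alpha|\nabla\theta_\alpha(x)|=\sum_\alpha\Big|\sum_a(\Psi_\alpha(a)-\Psi_\alpha(b))\nabla\zeta_a(x)\Big|\lesssim s^{-1}.
\]
This completes the proof of (iii).

For (i), fix $\alpha$ with $\theta_\alpha\not\equiv0$ and a good index $b$ with $\Psi_\alpha(b)>0$. The set
\[
P=\overline B\big(x_b,(c+1)s+4\big)\cap\bigcap_{i=1}^k\big\{e_{o_i,z_b^i}\le\delta\big\}
\]
is compact and convex, and its diameter is at most $\Lambda$. On $P$, the convex function $d_i$ exceeds the concave function $d(o_i,z_b^i)-d_{z_b^i}$ by an amount in $[0,\delta]$. Hence $d_i$ is $\delta$-affine on $P$. If $a$ is good and $\Psi_\alpha(a)>0$, then $d(z_a^i,z_b^i)\le(c+1)s\le R$ for $0\le i\le k$. By Lemma~\ref{lem_excess}(ii), $B(x_a,4)\subset P$. Thus $B(x,2)\subset P$ for all $x\in\supp\theta_\alpha$, and clearly $\rho\ge1$ on $\supp\theta_\alpha$.
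\end{proof}

\section{From Straight Sets to Hardy}\label{sec_Hardy}

We use logarithmic cut-off functions. For $m\ge1$ and $j\in\mathbb Z$, let
\[
\chi_j^m=\left(1-\left|m^{-1}\log\rho-j\right|\right)_+,\qquad W_j^m=\left\{e^{(j-1)m}\le\rho\le e^{(j+1)m}\right\}.
\]
Then $\sum_j\chi_j^m=1$, with at most two nonzero terms at each point. Moreover, $\supp\chi_j^m\subset W_j^m$ and $|\nabla\chi_j^m|\le(m\rho)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm_H}]
Let $1\le k\le n$, and assume $(\mathrm I_{k+1})$ if $k<n$. We prove $(\mathrm I_k)$. Fix $\kappa>0$ and the poles. In the first three steps, $f\in\Lip(M)$ is supported in $E_\kappa$.

\textit{Step 1. One window.} We claim that there are $m$ and $C_2$, depending only on $n,p,N,c,\kappa$, such that
\begin{equation}\label{eq_window}
\|\chi_j^mf/\rho\|_p^p\le\frac1{12}\|f/\rho\|_{L^p(W_j^m)}^p+C_2\|\nabla f\|_p^p,\quad\forall j\in\mathbb Z.
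\end{equation}
All three terms scale in the same way. After rescaling the metric, we may assume that $W_j^m=\{1000\le\rho\le1000e^{2m}\}$. Write $g=\chi_j^mf$ and $Y=\|f/\rho\|_{L^p(W_j^m)}^p$.

Let $s\ge1$ and $\Lambda=2(c+1)s+8$. Take $\delta$ from Proposition~\ref{prop_straight}, and then $\mathcal B$ and $\{\theta_\alpha\}$ from Proposition~\ref{prop_dec}. We stress that the latter is applied to $f$, not to $g$. Each $\theta_\alpha g$ is supported in a $(\Lambda,\delta)$-straight subset of $E_\kappa$. Therefore
\begin{align*}
\|g/\rho\|_p^p&\lesssim\sum_\alpha\|\theta_\alpha g/\rho\|_p^p+\int_{\mathcal B}|f|^p\\
&\lesssim_\kappa\sum_\alpha\left(\|\nabla(\theta_\alpha g)\|_p^p+\Lambda^p\|u\theta_\alpha g\|_p^p\right)+\int_{\mathcal B}|f|^p\\
&\lesssim\|\nabla g\|_p^p+s^{-p}\|g\|_p^p+\Lambda^p\|uf\|_p^p+\int_{\mathcal B}|f|^p.
\end{align*}
Here $\|\nabla g\|_p^p\lesssim\|\nabla f\|_p^p+m^{-p}Y$ and $\|g\|_p^p\lesssim e^{2mp}Y$. The last two terms are estimated by Lemma~\ref{lem_Riccati} and Proposition~\ref{prop_dec}(iv). We obtain
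\[
\|g/\rho\|_p^p\le C(\kappa)\left(m^{-p}+s^{-p}e^{2mp}\right)Y+C(\kappa,s)\|\nabla f\|_p^p,
\]
where $C(\kappa)$ is independent of $m$ and $s$. Choosing first $m$ and then $s$ large proves \eqref{eq_window}.

\textit{Step 2. Finitely many windows.} Let $L\ge1$ be an integer, and suppose that $\max\rho\le e^{2mL}\min\rho$ on $\supp f$. Then $\chi_j^mf\not\equiv0$ for at most $5L$ values of $j$. Each point lies in at most three of the sets $W_j^m$, so \eqref{eq_window} gives
\[
\|f/\rho\|_p^p\le2\sum_j\|\chi_j^mf/\rho\|_p^p\le\frac12\|f/\rho\|_p^p+10C_2L\|\nabla f\|_p^p.
\]
Hence $\|f/\rho\|_p^p\le20C_2L\|\nabla f\|_p^p$.

\textit{Step 3. All windows.} For any $f$ supported in $E_\kappa$, Step~2 applies to each $\chi_j^{mL}f$. Summing over $j$, we get
\[
\|f/\rho\|_p^p\lesssim C_2L\left(\|\nabla f\|_p^p+(mL)^{-p}\|f/\rho\|_p^p\right).
\]
The left side is finite. Since $p>1$, we can choose $L$ so large that the last term is absorbed. Thus $\|f/\rho\|_p\lesssim_\kappa\|\nabla f\|_p$.

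\textit{Step 4. Arbitrary supports.} Let $f\in\Lip(M)$. As $p<n$, points have zero $p$-capacity, so we may assume that $f$ vanishes near the poles. Let $\lambda$ be the least eigenvalue of $\Gamma$, and put $\omega=\min\{1,(2\lambda/\kappa-1)_+\}$. Then $\omega=1$ on $E_\kappa$, and $\omega f\in\Lip(M)$ is supported in $E_{\kappa/2}$. Since $|\Hess d_i|\le u$, we have $|\nabla\omega|\lesssim u/\kappa$. By Step~3 and Lemma~\ref{lem_Riccati},
\[
\|f/\rho\|_{L^p(E_\kappa)}\lesssim_\kappa\|\nabla(\omega f)\|_p\lesssim_\kappa\|\nabla f\|_p+\|uf\|_p\lesssim\|\nabla f\|_p.
\]
This is $(\mathrm I_k)$. Descending from $k=n$ to $k=1$, we obtain the theorem.
\end{proof}

\section{From Hardy to Reverse Riesz}\label{sec_RR}

We need an analogue of \eqref{eq_He} for the scale $\rho$, below which we have no curvature bound. We use Lipschitz truncation, as in \cite{Ha,AC}. Kernel estimates are replaced by the sub-Markov property of the Poisson semigroup. This idea comes from the work on \eqref{R} in \cite{CJLL}, which builds on the Euclidean argument of Ouyang, Spector and Stockdale cited there.

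\begin{lemma}\label{lem_atom}
If $b\in\Lip(M)$ vanishes outside a set $\Omega$ of finite measure, then
\[
\|\Delta^{1/2}b\|_1\le4\mu(\Omega)^{1/2}\|\nabla b\|_2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_atom}]
Suppose first that $b\ge0$, and put $w_t=t^{-1}(b-e^{-t\Delta^{1/2}}b)$. The Poisson semigroup preserves positivity and contracts $L^1$. Hence $\int w_t\ge0$, and $w_t\le0$ outside $\Omega$. By the spectral theorem, $\|w_t\|_2\le\|\nabla b\|_2$, and $w_t\to\Delta^{1/2}b$ in $L^2$ as $t\to0$. So
\[
\|w_t\|_1\le2\int_\Omega(w_t)_+\le2\mu(\Omega)^{1/2}\|\nabla b\|_2,
\]
and Fatou's lemma gives the same bound for $\Delta^{1/2}b$. In general, apply this to $b_+$ and $b_-$.
\end{proof}

\begin{proposition}\label{prop_H_RR}
Let $M$ be a Cartan--Hadamard manifold and $1<p<2$. Then
\[
\|\Delta^{1/2}f\|_p\le C(n,p)\left(\|\nabla f\|_p+\|f/\rho\|_p\right),\quad\forall f\in C_c^\infty(M).
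\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_H_RR}]
If $\rho\equiv\infty$, we replace $\rho$ below by a constant and let this constant tend to infinity at the end. Put $G=|\nabla f|+|f|/\rho$ and
\[
H(x)=\sup_{0<r\le\rho(x)/100}\frac1{\mu(B(x,r))}\int_{B(x,r)}G.
\]
By Lemma~\ref{lem_local}, $\mu(B(x,5r))\simeq\mu(B(x,r))\simeq r^n$ for these radii. The usual covering argument and interpolation give $\|H\|_p\lesssim\|G\|_p$. The function $H$ is bounded and lower semicontinuous, and $H\ge G$. Since $\rho$ is $1$-Lipschitz, the set $\{H>0\}$ is bounded.

We have
\begin{equation}\label{eq_Hajlasz}
|f(x)-f(y)|\lesssim d(x,y)\left(H(x)+H(y)\right),\quad\forall x,y\in M.
\end{equation}
Indeed, if $d(x,y)\le\rho(x)/1000$, this follows by telescoping \eqref{eq_Poincare} with $q=1$ over balls centred at $x$ and $y$. Otherwise $\rho(x),\rho(y)\lesssim d(x,y)$, and it follows from $|f|\le\rho H$.

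For $j\in\mathbb Z$, let $\Omega_j=\{H>2^j\}$. By \eqref{eq_Hajlasz}, the restriction of $f$ to $M\setminus\Omega_j$ has a $C2^j$-Lipschitz extension $f_j$ to $M$. Each $f_j$ vanishes outside the bounded set $\{H>0\}$. So $f_j\to0$ in $W^{1,2}(M)$ as $j\to-\infty$, while $f_j=f$ for large $j$. Consequently
\[
\Delta^{1/2}f=\sum_jF_j\quad\text{in }L^2,\qquad F_j=\Delta^{1/2}(f_{j+1}-f_j).
\]
The function $f_{j+1}-f_j$ vanishes outside $\Omega_j$, and so does its gradient, almost everywhere. By Lemma~\ref{lem_atom},
\[
\|F_j\|_2\lesssim2^j\mu(\Omega_j)^{1/2},\qquad\|F_j\|_1\lesssim2^j\mu(\Omega_j).
\]
Write $a_j=2^{jp}\mu(\Omega_j)$. For $i\in\mathbb Z$, we apply Chebyshev's inequality in $L^2$ to $\sum_{j\le i}F_j$ and in $L^1$ to $\sum_{j>i}F_j$. This gives
\[
2^{ip}\mu\left(\{|\Delta^{1/2}f|>2^i\}\right)\lesssim\Big(\sum_{j\le i}2^{(j-i)(1-p/2)}a_j^{1/2}\Big)^2+\sum_{j>i}2^{(i-j)(p-1)}a_j.
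\]
Summing over $i$ and using Young's inequality, we conclude that
\[
\|\Delta^{1/2}f\|_p^p\lesssim\sum_ja_j\simeq\|H\|_p^p\lesssim\|G\|_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_RR}]
For $n\le3$, \eqref{N} holds by \cite{JL}. For $1<p<2$, combine Theorem~\ref{thm_H} with Proposition~\ref{prop_H_RR}. For $p\ge2$, $(\mathrm R_{p'})$ holds with a constant depending only on $p$ by \cite[Corollary~1.2]{CJLL}, and \eqref{RR} follows by duality.
\end{proof}

\begin{remark}
The estimates \eqref{eq_Hajlasz} and $\|H\|_p\lesssim\|\nabla f\|_p$ are preserved by a bi-Lipschitz change of metric, and the rest of the argument works on any complete noncompact manifold. Hence \eqref{RR} holds for all $1<p<\infty$ for every smooth metric uniformly equivalent to one covered by Theorem~\ref{thm_RR}, whatever its curvature.
\end{remark}

\section{Application and Sharpness}

\begin{proof}[Proof of Corollary~\ref{cor_gap}]
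Suppose that $\rho_\infty=\sup_M\rho$ is finite, and let $f\in C_c^\infty(M)$. Theorem~\ref{thm_H} with $p=3/2$, applied to $|f|^{4/3}$, gives
\[
\|f\|_2^{4/3}\lesssim\rho_\infty\big\||f|^{1/3}\nabla f\big\|_{3/2}\le\rho_\infty\|f\|_2^{1/3}\|\nabla f\|_2.
\]
Thus $\lambda_0(M)\gtrsim\rho_\infty^{-2}$. Conversely, if $4r<\rho(x)$, then Lemma~\ref{lem_local} shows that the Rayleigh quotient of $(r-d_x)_+$ is $\lesssim r^{-2}$. This gives the upper bound, including the case $\rho_\infty=\infty$.
\end{proof}

Finally, one example shows that the restrictions on $p$ from above are necessary. The obstruction to \eqref{R} is the familiar one, a slowly growing harmonic function; compare \cite{Ca2}.

\begin{proposition}\label{prop_example}
For every $n\ge2$ there is an $n$-dimensional Cartan--Hadamard manifold satisfying \eqref{N} on which \eqref{R} fails for all $p>2$ and \eqref{H} fails for all $p\ge2$.
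\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_example}]
Let $\Sigma$ be the plane with the metric $dr^2+w(r)^2d\theta^2$, where $w(r)=r\log(e+r^2)$. Since $w$ is convex on $[0,\infty)$, this is a Cartan--Hadamard surface. The disc $\{r\le R\}$ has area comparable to $R^2\log R$ for large $R$. In particular, $\rho$ is finite.

For $p\ge2$ we have $\int_1^\infty w^{-1/(p-1)}dr=\infty$. So there are radial functions $f\in\Lip(\Sigma)$ which equal $1$ on $\{r\le1\}$ and have $\|\nabla f\|_p$ arbitrarily small. Thus \eqref{H} fails.

The function $v=\exp\left(\int_1^rdt/w(t)\right)\cos\theta$ is harmonic on $\Sigma$. For large $r$ it satisfies $|v|+r|\nabla v|\lesssim\log r$. Let $f_R=\chi(r/R)v$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. If \eqref{R} held for some $p>2$, the moment inequality for fractional powers would give
\[
1\lesssim\|\nabla f_R\|_p^2\le C\|f_R\|_p\|\Delta f_R\|_p\le C'R^{-2}(\log R)^2(R^2\log R)^{2/p}.
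\]
The right side tends to zero as $R\to\infty$, which is a contradiction.

For $n>2$, take $M=\Sigma\times\R^{n-2}$. It satisfies \eqref{N} by \cite{JL,LS}, and its Euclidean radius is finite and independent of the second variable. Multiplying each test function by a sufficiently dilated bump function on $\R^{n-2}$ gives the same conclusions.
\end{proof}

\end{document}
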